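\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\batta}{\mathfrak{B}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\plog}{(\ln n)^{O(1)}}
\allowdisplaybreaks

\begin{document}
\title{Belief Propagation Decoding of Irregular LDPC Codes Is Asymptotically Maximum-Likelihood Below Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider belief propagation (BP) decoding of standard irregular low-density parity-check ensembles with no limit on the number of iterations. Variable nodes of degree two are allowed, the messages are unbounded, and the channel is any binary memoryless symmetric channel strictly below the BP threshold.

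We show that the limits in blocklength and in iterations can be taken in any order. This proves the below-threshold part of the order-of-limits conjecture for BP. Moreover, with probability tending to one, at every iteration after the first $O(\ln n)$ the decoder agrees with the maximum-likelihood codewords on every bit on which these agree with each other.

We deduce the exact limiting block error floor on channels without ties, such as the Gaussian channel. We also show that, after expurgation, the block threshold equals the bit threshold with no condition on the number of degree-two nodes.
\end{abstract}

\section{Introduction}
Density evolution (DE) describes belief propagation (BP) decoding of low-density parity-check (LDPC) codes when the blocklength $n$ tends to infinity first and the number of iterations $t$ second \cite{RiU01,RiU08}. A decoder in use has a fixed blocklength and iterates for as long as it is allowed to. On the binary erasure channel (BEC) the two orders of limits agree, by monotonicity. It is conjectured that they agree on every binary memoryless symmetric (BMS) channel; see \cite[Section 7.1]{MoU07} and \cite{Gur06}. A related problem is to identify the errors that remain below threshold, that is, the error floor.

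Both problems are difficult for the ensembles that come out of threshold optimization, because these have many variable nodes of degree two. Put $\mu=\lambda'(0)\rho'(1)$ and let $\batta(\ch)$ be the Bhattacharyya parameter of the channel. The error probability under DE decays roughly like $(\mu\batta(\ch))^t$. If $\mu\batta(\ch)$ is close to one, the neighborhoods cease to be trees long before this quantity reaches $1/n$. Worst-case expansion arguments do not apply, since there are codewords of small weight. If $\mu>1$, the degree-two nodes also form a giant component, along which one large wrong message can multiply.

In this paper we treat both problems below threshold, for all ensembles with bounded degrees at least two and all BMS channels. We show that the bit error probability vanishes however $n$ and $t$ tend to infinity (Theorem~\ref{thm:exchange}). We then show that after $O(\ln n)$ iterations BP makes the maximum-likelihood (ML) decision on every bit for which that decision is unique, and never changes it (Theorem~\ref{thm:ml}). For example, on the Gaussian channel with noise variance $\sigma^2$ the block error probability of BP tends to
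\begin{equation}\label{eq:awgn}
1-\exp\Big(-\sum_{k\ge1}\frac{\mu^k}{2k}\,Q\big(\sqrt{k}/\sigma\big)\Big)
\end{equation}
at every noise level below the BP threshold, where $Q$ is the Gaussian tail function. We prove nothing about channels above the threshold.

The method comes from the analysis of saturated BP by Kudekar, Richardson and Iyengar \cite{KRI14}. They observe that the Bhattacharyya parameter is subadditive at check nodes even for densities that are not symmetric, extending a result of \cite{BRU07}. After finitely many iterations of DE they can therefore treat saturation as a small additive term in a contracting recursion. We treat the cycles of a finite graph in the same way. Because their inequality needs no symmetry, it holds for individual messages. We suppose that wrong messages are saturated at a level of order $\ln n$, and charge the saturated value whenever a computation runs into itself. This again adds a small term to a contracting recursion. The resulting estimate shows that the saturation level is never reached, so the conclusions hold for the unsaturated decoder.

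\subsection{Related Work}
The closest work on the order of limits is that of Korada and Urbanke \cite{KoU11}. They prove the exchange below threshold for regular ensembles under technical conditions, using expansion for large variable degrees and a birth--death process for degree three. Their results for BP on channels other than the BEC concern a version with bounded messages. Our exploration process is related to their tracing of the causes of a bad message, and to the deviation trees of Wiberg \cite{Wib96}.

For the BEC the error floor is known \cite{DRU06,RiU08}. For general channels the closest work is that of Montanari \cite{Mon06}, who found that the BP bit error rate below threshold behaves like $F/n$, with the same constant $F$ as under ML decoding. The idea that the two floors coincide is thus his. We rely here on his abstract and on the account in \cite{MTKS10}, according to which he classifies neighborhoods by their number of cycles. The order of limits was still listed as open in the later paper \cite{MoU07}. Our results concern the whole decoded word and hold at all late iterations simultaneously.

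Equality of the block and bit thresholds is known for minimum variable degree three \cite{LTZC05}, including under saturation \cite{KRI14}. Degree-two nodes have been admitted when they form an accumulator and a special schedule is used \cite{JiR05}, and when they form a cycle-free subgraph of a protograph \cite{PTS15}. We need no such structure and use the flooding schedule. Our analysis of a short cycle is in the spirit of the study of BP on graphs with a single loop \cite{Wei00}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:sat} introduces a monotone majorant of the decoder and shows that it stays below the saturation level. Section~\ref{sec:stab} deduces stability for all iterations. The main theorems follow in Section~\ref{sec:main}.

\section{BP Decoding, Density Evolution and Degree-Two Cycles}\label{sec:prelim}
We follow \cite{RiU08}. The channel has $L$-density $\ch$. By symmetry we may assume that the all-$(+1)$ codeword is sent. The received log-likelihood ratios $L_v\in(-\infty,+\infty]$ are then independent with law $\ch$. We have $\E e^{-L_v}\le1$ and $\batta(\ch)=\E e^{-L_v/2}$. The same formula defines $\batta$ for densities that are not symmetric.

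The Tanner graph $G$ has $n$ variable nodes and $N$ edges. It is obtained from a uniformly random matching of variable sockets to check sockets. All degrees lie in $[2,D]$, and the edge-perspective degree distributions converge to $(\lambda,\rho)$. Parallel edges are kept and count as cycles of length two. We identify an edge $f$ with its variable socket and write $v(f)$ for its variable node. We write $f'\sim f$ if $f'\neq f$ and $v(f')=v(f)$. The set of the other edges at the check node of $f$ is $\partial f$. The \emph{children} of $f$ are the edges $f'\sim e$ with $e\in\partial f$.

\subsection{The Decoder}
\begin{definition}[Decoder]\label{def:dec}
The check-to-variable messages $m^t_f$ and the decision variables $\Lambda^t_v$ are given by $m^0_f=0$ and
\[
m^{t+1}_f=\phi\Big(\big(L_{v(e)}+\textstyle\sum_{f'\sim e}m^t_{f'}\big)_{e\in\partial f}\Big),
\qquad
\Lambda^t_v=L_v+\sum_{f:\,v(f)=v}m^t_f .
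\]
The sign of $\phi(z_1,\dots,z_j)$ is the product of the signs of the $z_i$. Its magnitude is a measurable symmetric function of the $|z_i|$ satisfying
\begin{equation}\label{eq:mag}
-\ln\sum_i e^{-|z_i|}\le|\phi(z_1,\dots,z_j)|\le\min_i|z_i| .
\end{equation}
Bit $v$ is \emph{in error} at iteration $t$ if $\Lambda^t_v\le0$. The ensemble-averaged bit and block error probabilities are $P_b(n,t)$ and $P_B(n,t)$.
\end{definition}

Condition \eqref{eq:mag} is taken from \cite{KRI14}. It holds for BP, where $\tanh(\phi/2)=\prod_i\tanh(z_i/2)$, and for min-sum. Let $\mathsf{b}^{(t)}$ be the DE density of $m^t_f$. Our standing assumption is
\begin{equation}\label{eq:S}
\mu\,\batta(\ch)<1\qquad\text{and}\qquad\batta(\mathsf{b}^{(t)})\to0\ \text{ as }t\to\infty .
\end{equation}

\begin{lemma}[BP Below Threshold]\label{lem:below}
Let $\{\ch_{\mathtt h}\}$ be a complete family of BMS channels, ordered by degradation and indexed by entropy. If $\mathtt h$ is strictly below the BP threshold of $(\lambda,\rho)$, then BP satisfies \eqref{eq:S} on $\ch_{\mathtt h}$.
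\end{lemma}
\begin{IEEEproof}
The BP densities are symmetric, so their Bhattacharyya parameters vanish together with their error probabilities. Next choose $\mathtt h'>\mathtt h$ below the threshold. By the stability theorem \cite{RSU01}, the DE error probability stays bounded away from zero if $\mu\batta(\ch_{\mathtt h'})>1$. Hence $\mu\batta(\ch_{\mathtt h'})\le1$. Finally, $\batta$ is the mean of the strictly concave function $\sqrt{1-y^2}$ of the posterior mean $y$ of the input. By Jensen's inequality, a degradation that changes the entropy increases $\batta$ strictly.
\end{IEEEproof}

\subsection{A Bhattacharyya Bound for Individual Messages}
Fix $s\in(0,\frac12)$ with $\mu\batta(\ch)^{2s}<1$, and put
\[
w_v=e^{-sL_v},\qquad x^t_f=e^{-s m^t_f},\qquad \beta=\E w_v\le\batta(\ch)^{2s}.
\]
For a nonnegative vector $x$ indexed by the edges, define
\[
u_e(x)=w_{v(e)}\prod_{f\sim e}x_f,\qquad \Phi_f(x)=\sum_{e\in\partial f}u_e(x).
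\]
Thus $e^{-s\Lambda^t_v}=u_f(x^t)\,x^t_f$ for every edge $f$ at $v$. The map $\Phi$ is monotone. Since all variable degrees are at least two,
\begin{equation}\label{eq:hom}
\Phi(\theta x)\le\theta\,\Phi(x)\qquad(0\le\theta\le1).
\end{equation}
The next lemma is the check node inequality of \cite{KRI14} for point masses, with $s$ in place of $\frac12$.

\begin{lemma}[Pointwise Bound]\label{lem:point}
On every graph, $x^{t+1}\le\Phi(x^t)$.
\end{lemma}
\begin{IEEEproof}
We must show that $e^{-s\phi}\le\sum_ie^{-sz_i}$. If $\phi<0$, then some $z_i$ is negative, and $z_i\le\phi$ by \eqref{eq:mag}. If $\phi\ge0$, then $e^{-s\phi}\le(\sum_ie^{-|z_i|})^s\le\sum_ie^{-sz_i}$.
\end{IEEEproof}

\subsection{Degree-Two Cycles}
A \emph{degree-two cycle} of \emph{weight} $k$ is a cycle with $k$ variable nodes, all of degree two. These nodes support a codeword. For such a cycle $C$ put $S_C=\sum_{v\in C}L_v$. We call $C$ \emph{negative} if $S_C<0$ and \emph{tied} if $S_C=0$.

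To \emph{flip} a negative cycle is to replace $L_v$ by $-L_v$ on it. By induction on $t$, this negates the messages on the edges of $C$ and the decision variables on $C$, and changes no other message or decision variable.

\begin{lemma}[Cycle Counts]\label{lem:count}
The expected number of degree-two cycles of weight $k$ is at most $\mu_n^k$ for all $k\geq1$, where $\mu_n\to\mu$. Consequently, for every $g\ge0$,
\begin{equation}\label{eq:long}
\limsup_{n\to\infty}\ \E\sum_{C\text{ of weight}>g}e^{-S_C/2}\le\sum_{k>g}(\mu\batta(\ch))^k .
\end{equation}
\end{lemma}
The proof is in the Appendix. By \eqref{eq:long}, a negative or tied cycle of weight above $g$ is unlikely when $g$ is large. We also use the following standard fact \cite{Bol80}, \cite[Appendix C]{RiU08}. For fixed $g$, the numbers of degree-two cycles of weights $k=1,\dots,g$ converge jointly in law to independent Poisson variables with means $\mu^k/(2k)$.

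\section{A Saturation Level That Is Never Reached}\label{sec:sat}
In this section we run the decoder for a fixed number $\ell$ of iterations and use its messages as the source term of a monotone recursion. We show that this recursion stays below a level $M\ll n$ for $\ln^2n$ steps.

\subsection{Constants and Short Cycles}
Since $\mu\beta<1$, we can fix $\xi\in(0,1)$, then $\kappa>1$ and $\eta>0$, and then an integer $\ell\ge1$, such that
\begin{equation}\label{eq:const}
\kappa\big(3\eta+\rho'(1)\,\beta\,\lambda(\xi)\big)<\xi,
\qquad
\batta(\mathsf{b}^{(\ell)})^{2s}\le\eta .
\end{equation}
A constant is \emph{structural} if it depends only on the ensemble, the channel and $\phi$. Put $\gamma=\kappa^{-1/4}$ and
\[
a_f=x^\ell_f+\eta,\qquad M=n^{1-\delta},\qquad R=\ln n,\qquad h=\lceil\ln^2n\rceil,\qquad k_n=\lfloor\sqrt{\ln n}\rfloor .
\]
The structural constant $\delta\in(0,\min\{\frac14,1-2s\})$ is fixed after Lemma~\ref{lem:drift}. Two further parameters, an integer $g\ge2\ell+2$ and a number $A\ge1$, control the failure probability. Asymptotic notation refers to $n\to\infty$ with $g$ and $A$ fixed, and $n$ is always assumed large.

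A cycle of $G$, with arbitrary degrees, is \emph{short} if it has at most $2g$ edges. A variable node is \emph{near} if it is within distance $g$ of a short cycle, and \emph{far} otherwise. Let $H$ be the set of edges $f$ with $v(f)$ near. Note that if $r\le g$ and $v$ is at distance more than $r$ from all short cycles, then the ball of radius $r$ around $v$ is a tree.

\begin{definition}[The Event $\cA$]
The event $\cA$ consists of the following conditions.
\begin{enumerate}[({A}1)]
\item There are at most $A$ short cycles. Their neighborhoods of radius $3k_n$ are disjoint, and each contains only one cycle.
\item We have $L_v\ge-A$ within distance $g+2$ of every short cycle. Every short degree-two cycle has $S_C=0$ or $|S_C|\ge1/A$.
\item We have $w_v\le\sqrt M$ for all $v$, and $a_f\le\sqrt M$ whenever the ball of radius $2\ell$ around $v(f)$ is a tree.
\end{enumerate}
\end{definition}
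On $\cA$ we have $|H|=O(1)$.

\begin{lemma}[$\cA$ Is Likely]\label{lem:A}
For every $g$, $\lim_{A\to\infty}\liminf_n\prob(\cA)=1$.
\end{lemma}
\begin{IEEEproof}
The expected number of short cycles is bounded. If the rest of (A1) fails, then $G$ contains a subgraph with $O(k_n)$ edges that consists of two cycles joined by a possibly trivial path, or of a cycle and a path joining two of its nodes. Such a subgraph has one more edge than it has nodes, so the expected number of them is $e^{O(k_n)}/n=o(1)$.

Condition (A2) concerns a number of channel values whose mean is bounded, and these values are independent of $G$. Its failure probability therefore vanishes as $A\to\infty$, uniformly in $n$.

For (A3), recall that $\E w_v^{1/s}\le1$. On a tree, Lemma~\ref{lem:point} bounds $x^\ell_f$ by a sum of boundedly many products of distinct $w_v$. Hence the moment of order $1/s$ of $a_f$ is bounded by a structural constant. By Markov's inequality, (A3) fails with probability $O(nM^{-1/(2s)})=o(1)$.
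\end{IEEEproof}

\subsection{The Majorant}
\begin{definition}[Majorant]
For $\alpha\in[0,1]$ put $V^0=0$ and
\begin{equation}\label{eq:V}
V^{k+1}_f=\begin{cases}\alpha R,&f\in H,\\ \alpha\kappa\big(a_f+\Phi_f(V^k)\big),&f\notin H.\end{cases}
\end{equation}
A \emph{root} is a pair $(v,F)$, where $F$ is a nonempty set of sockets of the variable node $v$. Put
\[
Z_{v,F}(\alpha)=\max\{1,w_v\}\prod_{f\in F}V^h_f,\qquad Z(\alpha)=\max_{(v,F)}Z_{v,F}(\alpha).
\]
Let $\cB$ be the event that $\cA$ holds and $Z(1)\le M$.
\end{definition}
The vectors $V^k$ increase with $k$. The function $Z$ is continuous, and $Z(0)=0$.

{\em Discussion:} The inequality $Z\le M$ plays the role of saturation. We impose it on products at a variable node, and not only on single messages, for the following reason. An edge that closes a cycle has probability about $1/n$, but it can end two branches of a computation at once. We can afford one factor $M$ for such an edge, but not two.

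\subsection{The Exploration Process}
We expand $Z_{v,F}$ into monomials with the help of independent coins, and reveal the graph only as needed. The process starts from a root $(v,F)$ and a fixed partial matching $P$ with $O(1)$ edges that uses no socket of $F$. The graph is conditioned to contain $P$, and the edges of $P$ count as revealed. Except in the proof of Lemma~\ref{lem:palm}, we will take $P=\emptyset$.

\begin{definition}[Exploration]
The process keeps a stack, a list and a weight. Initially the stack is $F$, the list is empty and the weight is $\max\{1,w_v\}$. Sockets on the stack or on the list are \emph{open}. A node is \emph{seen} if it is $v$ or an endpoint of a revealed edge.

Revealing the edge at a socket is a \emph{collision} if its other endpoint was already seen. A collision ends the current step at once and multiplies the weight by $2\kappa DM$. If the colliding edge ends in an open socket, that socket is removed.

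\emph{Phase 1.} In each step, pop the top socket $f$ of the stack and toss a fair coin.
\begin{itemize}
\item Heads: put $f$ on the list and multiply the weight by $2\kappa$.
\item Tails: reveal the edge $f$, choose $e\in\partial f$ uniformly, and reveal it. If there is no collision, multiply the weight by $2\kappa|\partial f|\,w_{v(e)}$ and push all $f'\sim e$ on the stack.
\end{itemize}
The phase ends when the stack is empty or after $h^2$ steps. If sockets remain on the stack, the run is \emph{truncated}. These sockets are then dropped, and the weight is multiplied by $\xi$ for each of them.

\emph{Phase 2.} In each step, remove the first socket $f$ from the list and reveal, one edge at a time, the computation graph of $m^\ell_f$. If there is no collision, multiply the weight by $a_f$. The run ends when the list is empty.
\end{definition}

Open sockets are never matched by a revealed edge, and the process inspects only channel values of seen nodes. Let $\nu\le2h^2$ be the total number of steps and $W$ the final weight. For $i\le\nu$ let $X_i$ be the weight after $i$ steps, multiplied by $\xi$ for each socket on the stack and by $3\eta$ for each socket on the list. Put $X_i=0$ for $i>\nu$. Dropping sockets does not change $X_i$, and $W=X_\nu$.

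\begin{lemma}[Near Stability of the Exploration]\label{lem:drift}
There are structural constants $q\in(0,1)$ and $c\ge2$, not depending on $\delta$, such that for large $n$ and all $i\ge1$,
\begin{align}
\E X_i&\le2q^i,\label{eq:d1}\\
\E[X_i;\text{ a collision in the first $i$ steps}]&\le c\,i\,(i+|P|)\,q^i\,M/n,\label{eq:d2}\\
\E[X_i^2;\text{ no collision in the first $i$ steps}]&\le c^i.\label{eq:d3}
\end{align}
\end{lemma}
\begin{IEEEproof}
Condition on the history before step $i$. The unrevealed part of the matching is uniform, and the channel values of unseen nodes are independent with law $\ch$. Only $O(h^2)$ edges have been revealed. So a newly revealed edge leads to an unseen node of degree $j$ with probability at most $\rho_j+o(1)$ or $\lambda_j+o(1)$, according to its direction. Consider the factor by which step $i$ multiplies $X$.

In Phase 1, the outcomes without collision contribute at most
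\[
\kappa\big(3\eta+\rho'(1)\beta\lambda(\xi)\big)/\xi+o(1)
\]
to the mean of this factor. In Phase 2, each of the finitely many computation trees occurs with at most its DE probability plus $o(1)$. By Jensen's inequality and \eqref{eq:const}, the DE mean of $x_f^\ell$ is at most $\eta$. The outcomes without collision thus contribute at most $\frac23+o(1)$.

Each step reveals a structurally bounded number of edges. A collision at step $i$ therefore has probability at most $c'(i+|P|)/n$, with $c'$ structural. It multiplies $X$ by at most $2\kappa DM/(3\eta)^2$. Its contribution to the mean is thus at most $c''(i+|P|)M/n=o(1)$.

By \eqref{eq:const}, the whole conditional mean is at most some $q<1$. Since $\E X_0\le2$, we get \eqref{eq:d1}. Summing over the step at which a collision occurs gives \eqref{eq:d2}. Without collisions the factor has a structurally bounded second moment, because $1/s>2$ (see the proof of Lemma~\ref{lem:A}). This gives \eqref{eq:d3}.
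\end{IEEEproof}

Put $c_1=1/(4\ln c)$, and fix $\delta$ so small that also $2\delta\le c_1\ln(1/q)$.

We next relate the process to the majorant. Give the sockets of $F$ \emph{level} $h$, and give each pushed socket a level one less than that of the socket just popped. A run is \emph{admissible} if no socket of level $0$ is popped and no socket of $H$ receives tails. Let $j_1$ be the number of sockets of $H$ put on the list, and $j_2$ the number of dropped sockets. Define
\[
\hW=W\,(R/\eta)^{j_1}(M/\xi)^{j_2}\,\mathbf{1}\{\text{admissible}\}.
\]
This quantity does not depend on $\alpha$. Write $\E^\circ$ for the average over the coins and uniform choices, with $G$ and the channel values fixed.

Suppose that $v$ is far and the run is admissible. Every open socket then belongs to a variable node within distance two of a far node. That variable node is at distance more than $g-2\ge2\ell$ from all short cycles. Hence (A3) applies to every listed socket, and no seen node outside $P$ lies on a short cycle.

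\begin{lemma}[Domination]\label{lem:dom}
Assume that $\cA$ holds, that $Z(\alpha)\le M$, and that $v$ is far. Then $Z_{v,F}(\alpha)\le\E^\circ\hW$.
\end{lemma}
\begin{IEEEproof}
Give an open socket $f$ the value $V^k_f$ if it is on the stack at level $k$, and the value $\min\{a_f,V^h_f\}$ if it is on the list. Consider the product of the values of all open sockets with $\hW$, the latter computed for the run so far. This product starts at $Z_{v,F}(\alpha)$ and ends at $\hW$. We show that no step decreases its conditional mean. If the run is already inadmissible, or a socket of level $0$ is popped, the product is zero before the step. So let $f$ be popped at level $k\ge1$.

If $f\in H$, then $V^k_f=\alpha R\le(R/\eta)\min\{a_f,V^h_f\}$, and the outcome heads suffices.

If $f\notin H$, then $\alpha a_f\le\min\{a_f,V_f^h\}$, and so
\[
V^k_f\le\kappa\min\{a_f,V^h_f\}+\kappa\sum_{e\in\partial f}u_e(V^{k-1}).
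\]
Heads accounts for the first term. Each $e\in\partial f$ is chosen with probability $1/(2|\partial f|)$; we may imagine that the choice is made even if the edge $f$ collides. Without a collision, this choice accounts exactly for the term of $e$. With a collision, the only further socket that can be removed is $e$. The quantity $u_e(V^{k-1})$, multiplied by the value of $e$ if $e$ is removed, is at most $Z(\alpha)\le M$. The factor $2\kappa DM$ therefore suffices.

A dropped socket has value at most $M$ and contributes the factor $\xi\cdot M/\xi$. In Phase 2, a step without collision replaces a value at most $a_f$ by $a_f$. A step with a collision removes at most two sockets, each of value at most $\sqrt M$ by (A3).
\end{IEEEproof}

Let $\cD$ be the following event at the end of a run: some seen variable node is joined to a short cycle by a shortest path of length at most $g$, and this path or this cycle contains an unrevealed edge.

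\begin{lemma}[Exceptional Runs]\label{lem:exc}
We have
\[
\E[\hW;\ \cA,\text{ truncated}]=O(n^{-2}),\qquad
\E[\hW;\ \cA,\ \cD,\text{ not truncated}]\le\plog/n .
\]
\end{lemma}
\begin{IEEEproof}
No socket is listed twice. So on $\cA$ we have $j_1\le|H|$ and $(R/\eta)^{j_1}\le\plog$. The stack of an admissible run holds at most $D$ sockets of each level, so $j_2\le D(h+1)$. A truncated run has $\nu\ge h^2$. By \eqref{eq:d1}, the first expectation is at most
\[
\plog\,(M/\xi)^{D(h+1)}\,q^{h^2}=\exp\big(O(\ln^3n)-\Omega(\ln^4n)\big).
\]

Now suppose that $\cD$ holds, and consider the unrevealed edges of the path and the cycle. There are between $1$ and $3g$ of them. Each of their unseen endpoints lies on at least two of them. By connectedness, at least one of their endpoints is seen. So these edges outnumber their unseen endpoints.

Condition on the run. There are $O(h^2)$ seen nodes. The expected number of sets of $i\le3g$ unrevealed edges with $j<i$ unseen endpoints is therefore $O(h^{4i}n^{j-i})$. Hence $\cD$ has conditional probability at most $\plog/n$. Since $\E W\le2/(1-q)$, the second bound follows.
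\end{IEEEproof}

\subsection{The Majorant Stays Below Saturation}
\begin{lemma}[No Saturation]\label{lem:cap}
There are numbers $\epsilon_g$, independent of $A$ and tending to zero as $g\to\infty$, such that $\limsup_n\prob(\cA\setminus\cB)\le\epsilon_g$. Moreover, uniformly over the roots,
\begin{equation}\label{eq:meanZ}
\E[Z_{v,F}(1);\ \cB,\ v\text{ far}]\le\frac2{1-q}+o(1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Take $P=\emptyset$. There are at most $2^Dn$ roots. We work on $\cA$ and consider roots with $v$ far. We split the admissible runs into five classes. For each class we bound the probability that it contributes more than $M/6$ to $\E^\circ\hW$ for some such root.

\emph{1) Truncated runs.} By Lemma~\ref{lem:exc} and Markov's inequality, the probability is $o(1)$.

\emph{2) Other runs with $j_1>0$.} Some seen variable node is near, but no seen node lies on a short cycle. So $\cD$ holds, and the probability is at most $\plog/M=o(1)$.

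In the three remaining classes the run is not truncated and $j_1=0$, so that $\hW=W$.

\emph{3) Runs with a collision.} The revealed graph is connected, so a collision closes a cycle in it. Each step extends the revealed graph by a distance of at most $2\ell$, and the ball of radius $g$ around $v$ is a tree. Hence $\nu>g/(2\ell)$. By \eqref{eq:d2} and Markov's inequality, the probability is at most
\[
2^Dn\cdot\frac6M\cdot\frac Mn\sum_{i>g/(2\ell)}c\,i^2q^i=:\epsilon_g .
\]

\emph{4) Runs without collision and with $\nu>c_1\ln n$.} By \eqref{eq:d1}, their mean contribution is $O(n^{-2\delta})$. The probability is $O(n^{1-2\delta}/M)=o(1)$.

\emph{5) Runs without collision and with $\nu\le c_1\ln n$.} By Jensen's inequality and \eqref{eq:d3}, their contribution has second moment $O(n^{1/4})$. The probability is $O(n^{5/4}/M^2)=o(1)$.

Suppose that $\cA$ holds, that none of these five events occurs, and that $Z(1)>M$. By continuity, $Z(\alpha)=M$ for some $\alpha$. Lemma~\ref{lem:dom} then gives $Z_{v,F}(\alpha)\le5M/6$ for far $v$. For near $v$ we have $Z_{v,F}(\alpha)\le\sqrt MR^D<M$. This contradicts $Z(\alpha)=M$ and proves the first claim.

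For \eqref{eq:meanZ}, apply Lemma~\ref{lem:dom} with $\alpha=1$. Classes 1 and 2 contribute $o(1)$ to the mean, and the others at most $\E W\le2/(1-q)$.
\end{IEEEproof}

We also need to bound the messages that travel toward a short cycle $C$. Assume (A1). An edge off $C$ in the neighborhood of $C$ is \emph{inward} if its check node is farther from $C$ than its variable node, and \emph{outward} otherwise. Let $H_C$ be the set of edges whose variable node is within distance $g$ of $C$. Let $I_C$ be the set of inward edges whose variable node is at distance $g+1$ or $g+2$ from $C$. Put $I=\bigcup_CI_C$. The variable nodes of the edges in $I$ are far.

\begin{lemma}[Inputs to Short Cycles]\label{lem:palm}
For $\alpha=1$ we have $\E\big[\sum_{f\in I}V^h_f;\ \cB\big]=O(1)$.
\end{lemma}
\begin{IEEEproof}
To $f\in I_C$ associate the partial matching $P$ formed by $C$ and the shortest path from $C$ to $v(f)$. It has as many edges as nodes. So the sum of $\prob(P\subset G)$ over all possible pairs $(P,f)$ is $O(1)$.

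Fix such a pair, condition on $P\subset G$, and explore from $(v(f),\{f\})$. By Lemma~\ref{lem:dom}, it suffices to show that $\E[\hW;\cA]=O(1)$. Truncated runs contribute $o(1)$ by Lemma~\ref{lem:exc}. Among the other runs, those with $j_1=0$ contribute at most $2/(1-q)$. Those with $j_1>0$ and a collision contribute at most $\plog M/n$, by \eqref{eq:d2}.

If $j_1>0$ and there is no collision, the revealed graph is $P$ with a tree attached at $v(f)$. Within the revealed graph, every node of this tree is at distance more than $g$ from the only cycle. Yet one of these nodes is near. So $\cD$ holds, and Lemma~\ref{lem:exc} bounds the contribution by $o(1)$.
\end{IEEEproof}

\section{Stability Analysis on the Finite Graph}\label{sec:stab}
We now pass from $h$ steps of the majorant to all iterations of the decoder. In this section $\alpha=1$. On $\cA$ we flip all short negative cycles, and $w$, $x^t$, $u$, $\Phi$ and $\Lambda^t$ refer to the flipped values. This changes neither $a_f$ nor $\Phi_f$ for $f\notin H$, so the majorant is unchanged. The events $\cA$ and $\cB$ keep their original meaning. By (A2), after flipping we have $w_v\le\bar w:=e^{sgA}$ within distance $g+2$ of every short cycle.

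\subsection{An Invariant Region}
The next lemma averages finitely many iterates to obtain an invariant bound. This is a familiar device for linear maps. It works here because polynomials with nonnegative coefficients are log-convex, the property used by Kingman \cite{Kin61}.

\begin{lemma}[Invariant Region]\label{lem:U}
On $\cB$ there is a vector $U\le V^h$ with $U_f=R$ for $f\in H$ and
\begin{equation}\label{eq:super}
a_f+\Phi_f(U)\le\gamma^2U_f\qquad(f\notin H).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $U_f=\big(\prod_{k=1}^{h-1}V^k_f\big)^{1/(h-1)}$. A monomial evaluated at $U$ is the geometric mean of its values at $V^1,\dots,V^{h-1}$. For $f\notin H$, H\"older's inequality and \eqref{eq:V} give
\[
a_f+\Phi_f(U)\le\prod_{k=1}^{h-1}\big(a_f+\Phi_f(V^k)\big)^{1/(h-1)}
=\frac{U_f}{\kappa}\Big(\frac{V^h_f}{V^1_f}\Big)^{1/(h-1)} .
\]
The last factor is at most $(M/\eta)^{1/(h-1)}$, which tends to one. Since $\kappa^{-1}<\gamma^2$, the claim follows.
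\end{IEEEproof}

\subsection{Analysis of a Short Cycle}
\begin{lemma}[Messages Around a Short Cycle]\label{lem:local}
There are constants $b_0\in(0,1]$, $\omega\in(0,1)$ and $K_0\geq1$, depending on $g$ and $A$ but not on $n$, for which the following holds on $\cA$. Let $C$ be a short cycle, $b\le b_0$ and $B\ge2$. Suppose that
\[
x^t_f\le b\quad(f\in I_C,\ t_0\le t\le\tau),\qquad
x^t_f\le B\quad(f\in H_C,\ t_0\le t\le t_0+g).
\]
Then for $t_0+g\le t\le\tau$:
\begin{enumerate}[(i)]
\item $x^t_f\le K_0b$ for all inward $f\in H_C$;
\item if $C$ is not a tied cycle, $x^t_f\le K_0(b+B\omega^{t-t_0})$ for all edges $f$ of $C$;
\item $x^t_f\le B^{K_0}$ for all $f\in H_C$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The children of an inward edge are inward and lie two steps farther from $C$. Starting from an inward edge of $H_C$, at most $g$ applications of Lemma~\ref{lem:point} therefore lead to $I_C$. By \eqref{eq:hom}, there is a constant $K_1\ge1$ such that $x^t_f\le K_1b$ for all inward $f\in H_C$ and $t_0+g\le t\le\tau$. This proves (i). After enlarging $K_1$, the sum of $u_e(x^t)$ over the edges $e$ off $C$ at any check node of $C$ is also at most $K_1b$. Choose $b_0$ so that $K_1b_0\le\frac12\bar w^{-g}$.

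Orient $C$ in either direction. Let $v_1,\dots,v_k$ be its variable nodes in order, and let $f_i$ be the edge by which the orientation enters $v_i$. Indices are taken modulo $k$. For $t_0+g\le t\le\tau$, Lemma~\ref{lem:point} gives
\[
x^{t+1}_{f_{i+1}}\le r_i\,x^t_{f_i}+K_1b,
\]
where $r_i=w_{v_i}$ if $v_i$ has degree two, and $r_i=w_{v_i}K_1b_0$ otherwise. Each $r_i$ is at most $\bar w$. If some $v_i$ has degree at least three, then $\prod_ir_i\le\frac12$. If $C$ is a degree-two cycle that is not tied, then $\prod_ir_i\le e^{-s/A}$, by (A2) and the flip. Iterating the inequality proves (ii).

Suppose now that $C$ is tied. Since $K_1b\le1$, the messages that enter the check nodes of $C$ from outside are nonnegative. By \eqref{eq:mag}, the message leaving such a check node along $C$ lies between zero and the message entering it along $C$. Hence
\[
x^{t+1}_{f_{i+1}}\le\max\{1,\,w_{v_i}x^t_{f_i}\}.
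\]
Because $\prod_iw_{v_i}=1$, every product of consecutive $w_{v_i}$ is at most $\bar w^g$. So $x^t_{f_i}\le\bar w^gB$.

We have shown that $x^t_f$ is at most a constant times $B$ on the inward edges of $H_C$ and on the edges of $C$, for all $t_0\le t\le\tau$. A child of an outward edge of $H_C$ is one of these edges, or an outward edge closer to $C$. Induction on the distance from $C$ bounds $x_f^t$ by a fixed polynomial in $B$. This proves (iii).
\end{IEEEproof}

\subsection{Stability for All Iterations}
Let $d(f)$ be the least number of passages to a child needed to reach $H$ from $f$. Thus $d(f)=0$ on $H$, and $d(f)=\infty$ if $H$ cannot be reached. By (A1), $d(f)\ge k_n$ for $f\in I$.

\begin{lemma}[Stability]\label{lem:stab}
Let $\epsilon>0$. For every sufficiently large $g$ there are $A$ and $A'$ such that, for large $n$, the following hold with probability at least $1-\epsilon$: the event $\cB$ occurs, $U_f\le A'$ for all $f\in I$, and
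\begin{equation}\label{eq:all}
x^t_f\le\gamma^{2\min\{d(f),\,t-\ell\}}\,U_f\qquad\text{for all edges $f$ and all }t\ge\ell .
\end{equation}
\end{lemma}
\begin{IEEEproof}
By Lemmas~\ref{lem:A} and~\ref{lem:cap}, we can take $g$ large and then $A$ large so that $\prob(\cB)\ge1-\epsilon/3$. By Lemma~\ref{lem:palm}, we can choose $A'$ so that $U\le A'$ on $I$, at a further cost of $\epsilon/3$ in probability. Fix $t_0\ge\ell$ with $\gamma^{2(t_0-\ell)}A'\le b_0$.

For $f\in H$ and $t\le t_0+g$, Lemma~\ref{lem:point} bounds $x^t_f$ by a polynomial in the $w_v$ within a bounded distance of the short cycles. So there is a constant $B\ge2$ that bounds all these $x^t_f$, at a last cost of $\epsilon/3$. For large $n$ we have $B^{K_0}\le R$ and $k_n\ge t_0-\ell$.

We prove \eqref{eq:all} by induction on $t$. For $f\notin H$ and $t=\ell$ it follows from $x^\ell_f\le a_f\le U_f$. For $f\notin H$ and $t>\ell$, put $j=\min\{d(f),t-\ell\}\geq1$. The induction hypothesis gives $x^{t-1}\le\gamma^{2(j-1)}U$ on the children of $f$. Lemma~\ref{lem:point}, \eqref{eq:hom} and \eqref{eq:super} then give $x^t_f\le\gamma^{2j}U_f$.

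For $f\in H$ we must show that $x^t_f\le R$. This is clear if $t\le t_0+g$. Otherwise, the cases already proved show that $x^{t'}\le b_0$ on $I$ for $t_0\le t'\le t$. Lemma~\ref{lem:local}(iii) gives $x^t_f\le B^{K_0}\le R$.
\end{IEEEproof}

\subsection{Confinement of the Errors}
A tied cycle may emit weak messages forever, so $x^t$ need not tend to zero. We show that these messages cause no errors elsewhere. The proof uses the symmetry of the relation $e\in\partial f$. Define the structural constant $K=3/\ln(1/\gamma)$.

\begin{lemma}[Confinement]\label{lem:conf}
On the event of Lemma~\ref{lem:stab}, for large $n$, we have $\Lambda^t_v>0$ for all $t\ge K\ln n$ and all $v$ that do not lie on a short tied cycle.
\end{lemma}
\begin{IEEEproof}
\emph{Near nodes.} Apply Lemma~\ref{lem:local} with $t_0=t-k_n$, $\tau=t$, $b=\gamma^{2k_n}A'$ and $B=R$. Its hypotheses follow from \eqref{eq:all}. A near node that is not on a short tied cycle has an inward edge, or lies on a short cycle that is not tied. By parts (i) and (ii),
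\[
e^{-s\Lambda^t_v}\le\bar w\,R^{D-1}K_0\big(\gamma^{2k_n}A'+R\,\omega^{k_n}\big)=o(1).
\]

\emph{Far nodes.} Put $t_1=\ell+k_n$ and $U'_f=\gamma^{\min\{d(f),k_n\}}U_f$. By \eqref{eq:all}, $x^t\le U'$ for $t\ge t_1$. By \eqref{eq:hom} and \eqref{eq:super}, $\Phi_f(U')\le\gamma U'_f$ for $f\notin H$. For $t\ge t_1$ define
\[
\cE^t=\sum_{f\notin H}u_f(U')\,x^t_f .
\]
Then $e^{-s\Lambda^t_v}\le\cE^t$ for every far $v$. Using Lemma~\ref{lem:point} and exchanging the order of summation, we get
\begin{align*}
\cE^{t+1}&\le\sum_eu_e(x^t)\sum_{f\in\partial e\setminus H}u_f(U')\\
&\le\gamma\sum_{e\notin H}u_e(x^t)\,U'_e+\sum_{e\in H}u_e(x^t)\sum_{f\in\partial e\setminus H}u_f(U').
\end{align*}
Order the edges at a far node cyclically, and let $e^+\neq e$ be the successor of $e$. Since $x^t\le U'$, we have $u_e(x^t)U'_e\le u_{e^+}(U')x^t_{e^+}$. So the first term is at most $\gamma\cE^t$.

The second term has $O(1)$ summands. In each of them $u_e(x^t)\le\bar wR^D$. Also, $f$ is an outward edge whose variable node is at distance $g+1$ or $g+2$ from a short cycle. All $f'\sim f$ therefore lie in $I$, and $u_f(U')=O(\gamma^{k_n})$. So the second term is $o(1)$, uniformly in $t$.

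Finally, $\cE^{t_1}\le NM$ on $\cB$. Hence $\cE^t\le\gamma^{t-t_1}NM+o(1)$, which is less than one for all $t\ge K\ln n$.
\end{IEEEproof}

\section{Exchange of Limits, Error Floors and Block Thresholds}\label{sec:main}
We return to the original channel values. All results of this section assume \eqref{eq:S}. By Lemma~\ref{lem:below}, they hold for BP on every channel strictly below the threshold.

\subsection{Exchange of Limits}
\begin{theorem}[Exchange of Limits]\label{thm:exchange}
For every integer $k\ge1$,
\[
\limsup_{n\to\infty}\ \frac1n\,\E\,\#\{v:\ \Lambda^t_v\le0\text{ for some }t\ge\ell+k\}\le\frac{2\gamma^{2k}}{1-q}.
\]
In particular, $\lim_{n\to\infty}\limsup_{t\to\infty}P_b(n,t)=0$, and $P_b(n,t_n)\to0$ for every sequence $t_n\to\infty$.
\end{theorem}
\begin{IEEEproof}
Work on the event of Lemma~\ref{lem:stab}. All but $O(1)$ variable nodes $v$ have $d(f)\ge k$ on each of their edges. Such a node is far, so flipping does not affect it. Let $F$ be the set of all its sockets. By \eqref{eq:all}, $e^{-s\Lambda^t_v}\le\gamma^{2k}Z_{v,F}(1)$ for all $t\ge\ell+k$. Markov's inequality and \eqref{eq:meanZ} bound the left side of the claim by $\epsilon+2\gamma^{2k}/(1-q)$. The constants $\ell$, $\gamma$ and $q$ do not depend on $\epsilon$, so we may let $\epsilon\to0$.
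\end{IEEEproof}

\subsection{Agreement with Maximum-Likelihood Decoding}
\begin{theorem}[Agreement with ML]\label{thm:ml}
With probability tending to one as $n\to\infty$, the negative and tied cycles are pairwise disjoint and the following hold.
\begin{enumerate}[(i)]
\item For all $t\ge K\ln n$, we have $\Lambda^t_v<0$ if $v$ lies on a negative cycle, and $\Lambda^t_v>0$ if $v$ lies on no negative or tied cycle.
\item The ML codewords are exactly the words obtained from the transmitted codeword by inverting the bits of all negative cycles and of an arbitrary set of tied cycles.
\end{enumerate}
In particular, on this event, if the ML codeword is unique then the decoder outputs it at every iteration $t\ge K\ln n$.
\end{theorem}
\begin{IEEEproof}
Let $\epsilon>0$ be small, and take $g$ and then $n$ large. By \eqref{eq:long} and Lemma~\ref{lem:stab}, with probability at least $1-\epsilon$ the conclusions of that lemma hold and all negative or tied cycles are short. These cycles are then disjoint by (A1). Undoing the flips in Lemma~\ref{lem:conf} gives (i). Since $K$ does not depend on $\epsilon$, (i) holds with probability tending to one.

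For (ii), let the transmitted codeword be uniformly random, and define $S_C$ relative to it. By symmetry this changes none of the probabilities. Let $\cK$ be the set of codewords that agree with the decisions of iteration $\lceil K\ln n\rceil$ outside the short degree-two cycles. This set is a function of $G$ and the received word. By the first paragraph, it contains the transmitted codeword with probability at least $1-\epsilon$. By Markov's inequality, its posterior probability is at least $1-\sqrt\epsilon$, except on an event of probability at most $\sqrt\epsilon$.

Suppose in addition that the event of the first paragraph holds. As the short cycles are disjoint, $\cK$ consists of the words obtained from the transmitted codeword by inverting a set of short degree-two cycles. Inverting $C$ multiplies the likelihood by $e^{-S_C}$. The most likely members of $\cK$ are therefore the words described in (ii). Each has posterior probability at least
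\[
(1-\sqrt\epsilon)\prod_C\big(1+e^{-|S_C|}\big)^{-1}\ge(1-\sqrt\epsilon)\exp\Big(-\sum_Ce^{-S_C/2}\Big),
\]
where $C$ ranges over the short degree-two cycles. By \eqref{eq:long}, the mean of the last sum is bounded by a structural constant. So the right side exceeds $\sqrt\epsilon$, except with probability at most a structural constant divided by $\ln(1/\epsilon)$. When it does, every codeword outside $\cK$ is strictly less likely, and (ii) holds. Now let $\epsilon\to0$.
\end{IEEEproof}

\subsection{Error Floors and Block Thresholds}
Let $S_k$ be the sum of $k$ independent values with law $\ch$. For an integer $k_0\ge1$ put
\[
\Theta_<=\sum_{k\ge k_0}\frac{\mu^k}{2k}\,\prob\{S_k<0\},\qquad
\Theta_\le=\sum_{k\ge k_0}\frac{\mu^k}{2k}\,\prob\{S_k\le0\}.
\]
The \emph{$k_0$-expurgated ensemble} is the ensemble conditioned to have no degree-two cycle of weight less than $k_0$. For $k_0=1$ it is the standard ensemble.

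\begin{corollary}[Error Floor]\label{cor:floor}
In the $k_0$-expurgated ensemble, uniformly over $t\ge K\ln n$,
\[
1-e^{-\Theta_<}-o(1)\le P_B(n,t)\le1-e^{-\Theta_\le}+o(1).
\]
Suppose that $\prob\{S_k=0\}=0$ for all $k$. Then the two bounds agree, and for any $t_n\ge K\ln n$ the number of bit errors at iteration $t_n$ converges in law to $\sum_{k\ge k_0}kY_k$. Here the $Y_k$ are independent Poisson variables with means $\frac{\mu^k}{2k}\prob\{S_k<0\}$.
\end{corollary}
\begin{IEEEproof}
The conditioning event has probability bounded away from zero, so Theorem~\ref{thm:ml} remains valid. For fixed $g$, the short cycles are disjoint with probability $1-o(1)$, and their sums $S_C$ are then independent. By Poisson thinning, the numbers of negative and of tied cycles of weights $k_0\le k\le g$ converge to independent Poisson variables. Their means are $\frac{\mu^k}{2k}\prob\{S_k<0\}$ and $\frac{\mu^k}{2k}\prob\{S_k=0\}$. By \eqref{eq:long} we may let $g\to\infty$. Now apply Theorem~\ref{thm:ml}(i).
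\end{IEEEproof}

On the Gaussian channel $\prob\{S_k<0\}=Q(\sqrt k/\sigma)$, which gives \eqref{eq:awgn}.

\begin{corollary}[Block Threshold]\label{cor:block}
For every pair $(\lambda,\rho)$ with degrees in $[2,D]$ and every channel strictly below its BP threshold, there are codes with these degree distributions whose block error probability under BP tends to zero, uniformly over $t\ge K\ln n$.
\end{corollary}
\begin{IEEEproof}
The proof of Corollary~\ref{cor:floor} bounds the probability of an error at any iteration $t\ge K\ln n$ by $1-e^{-\Theta_\le}+o(1)$. Moreover $\Theta_\le\le\sum_{k\ge k_0}(\mu\batta(\ch))^k$, which vanishes as $k_0\to\infty$. Let $k_0$ grow slowly enough with $n$, and choose a code that is at least as good as the average.
\end{IEEEproof}

{\em Discussion:} On channels with ties, such as the binary symmetric channel, the two bounds of Corollary~\ref{cor:floor} differ. By Theorem~\ref{thm:ml}(ii), they are the limiting block error probabilities of ML decoding when ties are counted as successes and as failures, respectively. We do not determine what BP does on the tied bits.

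\section{Conclusions and Outlook}
Strictly below threshold, BP on a standard irregular ensemble reaches the ML decisions after $O(\ln n)$ iterations and keeps them. The limits in $n$ and $t$ can be exchanged, and the only errors that persist lie on degree-two cycles. The proofs use the check node rule only through Definition~\ref{def:dec}. They therefore apply to min-sum whenever its density evolution satisfies \eqref{eq:S}.

Saturation enters only as a device in the proof, at a level that grows with $n$. A decoder saturated at a fixed level behaves differently: with degree-two nodes, its DE has no invariant set of error-free densities unless the channel is the BEC \cite{KRI14}.

\subsection*{Future Directions:}
Our estimates give no rate of convergence in Theorem~\ref{thm:ml}. In particular, they do not show that $nP_b(n,t)$ tends to the constant of \cite{Mon06} when $t\to\infty$ first. That would require control of events of probability of order $1/n$, such as small subgraphs with two cycles. It would also be natural to extend the analysis to turbo codes and to multi-edge ensembles with variable nodes of degree one, for which \eqref{eq:hom} must be replaced.

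\appendices
\section{Counting Degree-Two Cycles -- Lemma~\ref{lem:count}}
In this appendix $\lambda_2$ and $\rho'(1)$ refer to the degree distributions at blocklength $n$, and $\mu_n=\lambda_2\rho'(1)$. We may assume that $2k\le\lambda_2N$, since otherwise there is no cycle of weight $k$.

An oriented cycle with a marked starting variable node is specified by two sequences. The first consists of $k$ distinct degree-two variable nodes, each with an ordering of its sockets. The number of choices is
\[
\prod_{j=0}^{k-1}(\lambda_2N-2j)\le\lambda_2^k\prod_{j=0}^{k-1}(N-2j).
\]
The second consists of $k$ distinct check nodes, each with an ordered pair of its sockets. There are $m\le N/2$ check nodes, and together they carry $\rho'(1)N$ ordered pairs. We may assume $k\le m$. By Maclaurin's inequality, the number of choices is at most
\[
\prod_{j=0}^{k-1}(m-j)\frac{\rho'(1)N}{m}\le\rho'(1)^k\prod_{j=0}^{k-1}(N-2j).
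\]
The $2k$ required edges are present with probability $\prod_{j=0}^{k-1}[(N-2j)(N-2j-1)]^{-1}$, and each cycle is counted $2k$ times. The expected number of cycles is thus at most
\[
\frac{\mu_n^k}{2k}\prod_{j=0}^{k-1}\frac{N-2j}{N-2j-1}\le\frac{\mu_n^k}{2k}\prod_{i=1}^k\frac{2i}{2i-1}\le\mu_n^k .
\]
Given $G$, a cycle of weight $k$ has $\E e^{-S_C/2}=\batta(\ch)^k$. This gives \eqref{eq:long}. \hfill$\blacksquare$

\end{document}
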